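\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\renewcommand{\L}{{\Lambda}}
\newcommand{\hB}{\widehat B}
\newcommand{\locB}{B^{\operatorname{loc}}}
\DeclareMathOperator{\Aff}{Aff}
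\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Alexander Invariants without Completion]
{Alexander Invariants of Arrangements without Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Suciu found a small presentation for the completed Alexander
invariant of a complex hyperplane arrangement, and a combinatorial
condition under which this module is a sum of local invariants.
We study the Alexander invariant itself, over the integers.
It has a presentation of the same size, for every arrangement.
Under the combinatorial condition, it is the direct sum of the local
invariants and a finitely generated abelian group. This last summand
vanishes unless some rank three subarrangement of $s\ge 10$ hyperplanes
has multiple points whose squared multiplicities add up to at least $s^2$.
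\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be an arrangement of $n$ hyperplanes in $\C^d$, and let $G$ be
the fundamental group of its complement $M$. The Alexander invariant
$B=G'/G''$ is a module over $\L=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$.
Its completion $\hB$ at the augmentation ideal $I$ determines the Chen
groups of $G$. Completion kills the submodule $\bigcap_k I^kB$, and $B$
is called {\em separated} if this submodule is zero.

In \cite{CS}, Cohen and Suciu presented $B$ by $\binom n2$ generators
and $\binom n3+b_2(M)$ relations, and deduced two results on $\hB$.
First, $\hB$ has a presentation with only $\binom n2-b_2(M)$ generators
and $\binom n3$ relations. For $B$ itself, they obtained this when $\A$
is a complexified real arrangement. Second, if $\A$ is central, $B$ maps
onto the sum $\locB$ of the Alexander invariants of the rank two flats.
Under a condition on the intersection lattice, now called
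{\em decomposability}, this map becomes an isomorphism after completion.

The nilpotent side of the subject has advanced considerably since then.
For decomposable arrangements, Papadima and Suciu \cite{PS} determined
the associated graded Lie algebra of $G$, and Porter and Suciu \cite{PoS}
showed that all nilpotent quotients of $G$ are combinatorial.
For arbitrary arrangements, Aprodu, Farkas, Raicu, and Suciu \cite{AFRS}
have computed the Chen ranks $\theta_k$ for $k\ge\max\{2,n-1\}$.
These results do not control $\bigcap_k I^kB$. Suciu \cite{Su} showed
that $B\to\locB$ is an isomorphism precisely when $\A$ is decomposable
and $B$ is separated. He asked whether the first condition implies the
second, and derived consequences for characteristic varieties and Milnor
fibers under a separation hypothesis. The answer is known for some
families in which $G$ itself is known, such as those of \cite{Fan}
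and~\cite{CF}.

We remove the completion from the first result in full generality.
For every complex arrangement, $B$ has a presentation with
$\binom n2-b_2(M)$ generators and $\binom n3$ relations
(Theorem~\ref{thm:pres}). No presentation has fewer generators.

Our main result, Theorem~\ref{thm:main}, concerns the second.
For every decomposable arrangement,
\[
B\cong\locB\oplus K,
\]
where $K=\bigcap_k I^kB$ is finitely generated as an abelian group.
Moreover, $K=0$ unless $\A$ has a rank three subarrangement $\cS$ of at
least ten hyperplanes, each containing at least three multiple flats of
$\cS$, such that
\[
\sum_X m_X^2\ \ge\ |\cS|^2 .
\]
Here $X$ runs over the multiple flats of $\cS$, that is, the rank two
flats of multiplicity $m_X\ge3$. Thus Suciu's question has a positive
answer for all arrangements whose rank three flats lie on at most nine
hyperplanes, including all subarrangements of Weyl arrangements.
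It also has a positive answer for all inductively connected line
arrangements, and for all $n_3$ configurations. We do not settle the
question when a subarrangement $\cS$ as above is present.

To locate $K$, we apply the Hodge index theorem to non-abelian covers of
the plane, in the manner of Nori \cite{No}. The quadratic form which
arises was introduced by Libgober and Yuzvinsky \cite{LY} in their study
of resonance. Xie, Yu, and Zheng \cite[Theorems 1.5 and 4.1]{XYZ} recently
proved that it is semidefinite when the Milnor fiber has a non-trivial
monodromy eigenvalue in degree one, and deduced a bound on the sum of
squared multiplicities. Their argument uses holomorphic forms on a cyclic
cover. We need all characters, over all finite fields, including those
that are trivial on some meridians. The role of lines with trivial
character is familiar from the work of Artal Bartolo \cite{Art}, and our
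use of pencils follows ideas from \cite{Ara} and~\cite{ACM}.

The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{sec:local} recalls the local Alexander invariants and
the decomposability condition.
\item Section~\ref{sec:pres} gives the presentation of $B$, and reduces
the vanishing of $K$ to rank three.
\item Section~\ref{sec:affine} relates the support of $K$ to affine
representations of $G$, and these to dense subarrangements.
\item Section~\ref{sec:comb} examines arrangements that are both dense
and decomposable.
\item Section~\ref{sec:decomp} proves the decomposition theorem.
\item Section~\ref{sec:examples} contains examples.
\end{itemize}

\begin{conv}
We write $x_H$ for a meridian of $H$, and $t_H$ for its class in $\L$.
We use freely that $\L$ is a Noetherian Jacobson ring whose maximal
ideals have finite residue fields. For a field $\kk$, the group of maps
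$z\mapsto uz+v$ with $u\in\kk^*$ and $v\in\kk$ is denoted $\Aff(\kk)$.
\end{conv}

\section{Local Alexander Invariants}\label{sec:local}

We first fix notation and state the known results on which we rely.

\subsection{Plane Sections}\label{subsec:plane}
We may assume $d\ge2$. Intersect $\A$ with a generic affine plane and add
the line at infinity, $H_\infty$. The result is an arrangement $\cL$ of
$n+1$ lines in $\PP^2$, with complement $U$. By Zariski's theorem,
$\pi_1(U)=G$. Also, $b_2(U)=b_2(M)$. The group $H_1(U)$ is generated by
the meridians, subject only to the relation that their sum is zero.

Let $X$ be an intersection point of $\cL$, lying on $m_X$ lines.
We call $X$ {\em multiple} if $m_X\ge3$. The {\em local group} at $X$ is
the image in $G$ of the fundamental group of $U\cap\Delta$, for a small
ball $\Delta$ about $X$. It is defined up to conjugacy, and is generated
by $m_X$ meridians whose product is central in it. Summing over all
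intersection points, we have $\sum\binom{m_X}2=\binom{n+1}2$ and
$\sum(m_X-1)=b_2(M)+n$. Hence
\begin{equation}\label{eq:count}
\sum_X\binom{m_X-1}2=\binom n2-b_2(M).
\end{equation}

If $\A$ is central, then $H_\infty$ contains no multiple points, and the
multiple points of $\cL$ correspond to the multiple flats of $\A$.
We identify the two. A subarrangement of $\A$ has rank at least three
exactly when its lines are not concurrent.

\subsection{The Localization Map}\label{subsec:Pi}
Let $\A$ be central. For a flat $X$, let $\A_X$ consist of the
hyperplanes containing $X$, and let $G_X$ be its group. Inclusion of
complements induces a map $p_X:G\to G_X$. A small ball about a generic
point of $X$ provides a map $j_X:G_X\to G$ with $p_Xj_X=\id$.
The image of $j_X$ is well defined up to conjugacy.

If $X$ is a multiple flat, then $G_X\cong F_{m_X-1}\times\Z$.
We view $B_X=G_X'/G_X''$ as a $\L$-module through $p_X$. The element
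$t_H$ acts trivially on $B_X$ for each line $H\in\cL$ that misses $X$.
The module $B_X$ is separated, since it embeds in a free module over
$\Z[H_1(F_{m_X-1})]$. The maps $p_X$ define a $\L$-linear map
\[
\Pi:B\longrightarrow\locB=\bigoplus_{X\text{ multiple}}B_X .
\]
(The target is called $B^{\operatorname{cc}}$ in \cite{CS}.)
We also write $j_X:B_X\to B$ for the induced additive map, which commutes
with $t_H$ for $H\in\A_X$. If $X'\ne X$ is another multiple flat, then
$\A_X\cap\A_{X'}$ has at most one element, so $p_{X'}j_X$ has cyclic
image. Thus $\Pi j_X$ is the inclusion of $B_X$, and we have an exact
sequence
\begin{equation}\label{eq:K}
0\longrightarrow K\longrightarrow B\xrightarrow{\ \Pi\ }\locB
\longrightarrow0,
\end{equation}
which defines the module $K=K(\A)$.

\subsection{Decomposable Arrangements}\label{subsec:dec}
A central arrangement is {\em decomposable} if the degree three part of
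its integral holonomy Lie algebra maps isomorphically to the sum of the
corresponding groups for the rank two flats \cite{PS}. This is the
surjectivity condition on the integer matrix $\overline\Psi_3$ of
\cite{CS}. We use two facts; see also \cite{Su}.
\begin{enumerate}
\item Subarrangements of a decomposable arrangement are decomposable
\cite{PS}.
\item If $\A$ is decomposable, the $I$-adic completions of $B$ and
$\locB$ are isomorphic, and $\theta_3=2\sum_X\binom{m_X}3$
\cite[Theorem 7.9]{CS}.
\end{enumerate}
A surjection between isomorphic Noetherian modules is injective, and
completion is exact. Therefore,
\begin{equation}\label{eq:KIK}
K=IK\quad\text{if $\A$ is decomposable.}
\end{equation}
By Nakayama's lemma, $K_\m=0$ for every maximal ideal $\m\supset I$ in
this case.

\section{A Presentation for the Alexander Invariant}\label{sec:pres}

In this section, we compare $U$ with the complement of a generic
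arrangement. Until \ref{subsec:gens}, the arrangement $\A$ need not be
central.

\subsection{Deformation}
Choose disjoint small closed balls $\Delta_X$ about the multiple points
of $\cL$. Removing their interiors from $U$ leaves a deformation retract
$U^-$ of $U$. Now move the lines slightly into general position, and let
$U'$ be the new complement. Outside the balls, $\cL$ has normal crossings,
and it is transverse to the spheres $\partial\Delta_X$. So the part of
$U'$ outside the open balls may be identified with $U^-$, and
\[
U'=U^-\cup\bigcup_X W_X,\qquad W_X=U'\cap\Delta_X .
\]
The piece $W_X$ is attached along
$\partial_0W_X=U'\cap\partial\Delta_X$. The inclusion $U^-\subset U'$
preserves meridians and induces an isomorphism on $H_1$. Thus $\L$ is a
system of local coefficients on $U'$.

\begin{lem}\label{lem:free}
The $\L$-module $H_2(W_X,\partial_0W_X;\L)$ is free of rank
$\binom{m_X-1}2$.
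\end{lem}

\begin{proof}
Write $m=m_X$. The $m$ displaced lines cross inside $\Delta_X$, and are
transverse to all larger concentric spheres. So $W_X$ is homotopy
equivalent to the complement of $m$ generic lines in $\C^2$. Its
fundamental group is $\Z^m$, and its Euler characteristic is
$1-m+\binom m2=\binom{m-1}2$.

Removing an open regular neighborhood of the lines, we replace $W_X$ by
a compact oriented $4$-manifold $W$. Its boundary is
$\partial_0\cup\partial_1$, where $\partial_0$ lies on the sphere and
$\partial_1$ runs along the lines. Both parts are connected, and both
contain a meridian of each line. Hence both fundamental groups map onto
the abelian group $\pi_1(W)$. It follows that the pairs
$(W,\partial_0)$ and $(W,\partial_1)$ have no homology or cohomology in
degrees $0$ and $1$, for any local coefficients. By Poincar\'e--Lefschetz
duality, the homology of $(W,\partial_0)$ is concentrated in degree $2$,
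for any local coefficients.

Apply this to the residue fields of $\L$. At each maximal ideal, the
minimal free complex equivalent to the localization of
$C_\bullet(W,\partial_0;\L)$ has a single term, in degree $2$.
So $H_2(W,\partial_0;\L)$ is projective. Its rank is $\chi(W)$, because
the link exterior $\partial_0$ has Euler characteristic zero. Finitely
generated projective modules over a Laurent polynomial ring over $\Z$ are
free, by Swan's theorem~\cite{Sw}.
\end{proof}

\begin{thm}\label{thm:pres}
The Alexander invariant of any arrangement of $n$ complex hyperplanes has
a presentation
\[
\L^{\binom n3}\longrightarrow\L^{\binom n2-b_2(M)}\longrightarrow B
\longrightarrow0 .
\]
\end{thm}

\begin{proof}
We may assume $n\ge2$. By Hattori's theorem \cite{Ha}, $U'$ is homotopy
equivalent to the $2$-skeleton of the $n$-torus. Therefore
$H_1(U';\L)=0$, and $H_2(U';\L)$ is the image of the third differential
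in the Koszul resolution of $\Z$ over $\L$. This image is generated by
$\binom n3$ elements. By excision, the sequence of the pair $(U',U^-)$
reads
\begin{equation}\label{eq:pair}
H_2(U';\L)\longrightarrow\bigoplus_X H_2(W_X,\partial_0W_X;\L)
\longrightarrow B\longrightarrow0 .
\end{equation}
The middle term is free of the stated rank, by Lemma~\ref{lem:free}
and~\eqref{eq:count}.
\end{proof}

\begin{rem}
This extends \cite[Theorem 5.5]{CS} from real to complex arrangements,
and \cite[Corollary 6.6]{CS} from $\hB$ to $B$, although it does not give
a formula for the matrix. The number of generators is always minimal,
since it equals the rank $\theta_2$ of $B/IB$.
\end{rem}

\subsection{Generators for the Kernel}\label{subsec:gens}
From now on, $\A$ is central. Then $H_1(\partial_0W_X)$ injects into
$H_1(U)$, so the image of $H_1(\partial_0W_X;\L)$ in $B$ is the $\L$-span
of $j_X(B_X)$. By \eqref{eq:pair}, the subgroups $j_X(B_X)$ generate $B$
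as a $\L$-module.

\begin{prop}\label{prop:rank3}
The module $K$ is generated by the elements $(t_H-1)\,j_X(b)$, where $X$
is a multiple flat, $H\in\A\setminus\A_X$, and $b\in B_X$.
Consequently, if $K(\A_Z)=0$ for every rank three flat $Z$, then
$K(\A)=0$.
\end{prop}

\begin{proof}
These elements generate a submodule $K_1\subset K$. Modulo $K_1$, each
$j_X$ is $\L$-linear. The $j_X$ therefore define a $\L$-linear surjection
$\locB\to B/K_1$, whose composite with $\Pi$ is the identity.
Thus $K_1=K$.

Given $X$ and $H$, put $Z=X\cap H$. We may take the ball defining $j_X$
inside the one defining $j_Z$; this changes $j_X(B_X)$ only by a unit of
$\L$. Then $(t_H-1)\,j_X(b)$ is the image under $j_Z$ of an element of
$K(\A_Z)$.
\end{proof}

\section{Affine Representations}\label{sec:affine}

We now study the maximal ideals $\m\not\supset I$ in the support of $K$.
Fix a maximal ideal $\m\not\supset I$. Let $\kk=\L/\m$, let
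$\rho:G\to\kk^*$ be the corresponding non-trivial character, and set
\[
\cR=\{H\in\cL\mid\rho(x_H)\ne1\}.
\]
Since the meridians sum to zero, $\cR$ has at least two elements.

\begin{lem}\label{lem:concurrent}
If the lines of $\cR$ are concurrent, then $K_\m=0$.
\end{lem}

\begin{proof}
Let $X$ be the common point. Let $\Gamma\cong F_{m_X-1}$ be the group of
the complement in $\PP^2$ of the lines of $\cL$ through $X$. The kernel
$P$ of $G\to\Gamma$ is normally generated by the meridians of the other
lines. Let $F$ be the intersection of $U$ with a generic line through
$X$. Then $\pi_1(F)$ is generated by one meridian of each of these other
lines. Its image in $G$ is normal, since projection from $X$ is a fiber
bundle with fiber $F$ on a Zariski open subset of $U$. Hence this image
is $P$.

These generators of $P$ are independent in $H_1(U)$, so $P/P'$ injects
into $G/G'$. Thus $P\cap G'=P'$, and $G$ acts trivially on $P/P'$.
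The kernel $J$ of $B\to\Gamma'/\Gamma''$ is therefore the image of $P'$.
Note that $K\subset J$, because $\Gamma'/\Gamma''$ is either $B_X$ or
zero.

As $\rho(P)=1$, the module $J/\m J$ is a $G$-equivariant quotient of
$P'/[P,P']$, and hence of $\bigwedge^2(P/P')$. So $G$ acts on it
trivially. But $G$ also acts on it through $\rho\ne1$. Thus $J/\m J=0$,
and $J_\m=0$ by Nakayama's lemma.
\end{proof}

\subsection{The Representation}\label{subsec:rep}
For a non-trivial character $\rho$ with values in any field $\kk$, we
have $H^*(G/G';\kk_\rho)=0$. The inflation-restriction sequence then gives
\begin{equation}\label{eq:H1}
H^1(G;\kk_\rho)\cong\operatorname{Hom}_\L(B,\kk_\rho).
\end{equation}
Assume from here through Proposition~\ref{prop:dense} that $B_\m\ne0$.
There is then a cocycle $c:G\to\kk$ which maps $G'$ onto $\kk$.
It defines a homomorphism
\[
\phi:G\to\Aff(\kk),\qquad \phi(g)(z)=\rho(g)z+c(g),
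\]
whose image is non-abelian and contains all translations.

For $H\in\cR$, the map $\phi(x_H)$ has exactly one fixed point. Let $\cT$
be the set of lines for which $\phi(x_H)$ is a non-trivial translation.
The remaining meridians lie in $\ker\phi$. Let $\Sigma$ be the set of
points whose local group has non-abelian image under $\phi$.
For $X\in\Sigma$, let $r_X$ and $s_X$ be the numbers of lines of $\cR$
and of $\cT$ through $X$.

\begin{lem}\label{lem:sigma}
\leavevmode
\begin{enumerate}
\item If $X\in\Sigma$, then $\phi$ kills the central product of the
meridians at $X$. Moreover, $r_X\ge2$ and $r_X+s_X\ge3$.
\item A line of $\cR$ and a line of $\cT$ always meet at a point of
$\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The centralizer of a non-trivial element of $\Aff(\kk)$ is either the
stabilizer of a point or the group of translations. This proves (2).
Both kinds of centralizer are abelian, so a non-abelian subgroup has
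trivial center. Thus, for $X\in\Sigma$, the image of the local group is
generated by $r_X+s_X$ elements with product $1$. As it is not abelian,
$r_X+s_X\ge3$ and $r_X\ne0$. Applying $\rho$ to the product shows that
$r_X\ne1$.
\end{proof}

\subsection{The Associated Cover}\label{subsec:cover}
Let $Y$ be the blow-up of $\PP^2$ at the points of $\Sigma$, with
exceptional curves $E_X$. Let $\widetilde H$ denote the proper transform
of $H$, and put
\[
D=\sum_{H\in\cR}\widetilde H,\qquad D'=\sum_{H\in\cT}\widetilde H,
\qquad V=Y\setminus(D\cup D').
\]
By Lemma~\ref{lem:sigma}, the divisors $D$ and $D'$ are disjoint, and
$\phi$ kills a meridian of each $E_X$. So $\phi$ factors through the
surjection $G\to\pi_1(V)$. The action on the finite set $\kk$ defines a
connected covering of $V$, of degree $|\kk|$.

\begin{lem}\label{lem:section}
There is an open neighborhood $W$ of $D$ in $Y$ such that this covering
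has a section over $W\cap V$.
\end{lem}

\begin{proof}
Let $\Delta$ be a small ball about a point $y\in D$. The monodromy group
over $\Delta\cap V$ is abelian. Indeed, it is cyclic if $y$ lies on an
exceptional curve, and otherwise $y$ is a point of $\PP^2\setminus\Sigma$.
This group contains the image of a meridian of a line of $\cR$, which has
exactly one fixed point. Being abelian, the whole group has exactly one
fixed point.

Consider the sheaf of sections of the covering, and take its direct image
on $Y$. We have shown that its stalk at each point of $D$ is a single
element. It therefore has a section over $D$. Since $D$ is compact, this
section extends to a neighborhood.
\end{proof}

\begin{prop}\label{prop:hodge}
Every divisor $C$ supported in $D$ satisfies $C^2\le0$. In particular,
$\sum_{X\in\Sigma}r_X^2\ge|\cR|^2$.
\end{prop}

\begin{proof}
Suppose $C^2>0$. Distinct curves meet non-negatively, so replacing the
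coefficients of $C$ by their absolute values does not decrease $C^2$.
Thus we may assume $C$ is effective.

By the Riemann existence theorem, the covering extends to a finite map
$\pi:\widetilde Y\to Y$, with $\widetilde Y$ an irreducible normal
projective surface. By normality, the closure $W'$ in $\pi^{-1}(W)$ of the
section of Lemma~\ref{lem:section} is open and closed in $\pi^{-1}(W)$.
The map $W'\to W$ is finite of degree one, and hence an isomorphism.
Write $\pi^*C=C_1+C_2$, where $C_1$ is the part lying in $W'$.
These are Cartier divisors with disjoint supports, so
\[
C_1\cdot C_2=0,\qquad C_1^2=C^2>0,\qquad C_2^2=(|\kk|-1)\,C^2>0 .
\]
Their pullbacks to a resolution of $\widetilde Y$ contradict the Hodge
index theorem. Finally, $D^2=|\cR|^2-\sum r_X^2$.
\end{proof}

The line $H_\infty$ contains no point of $\Sigma$. So it is not in $\cR$,
by Proposition~\ref{prop:hodge}, and not in $\cT$, by
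Lemma~\ref{lem:sigma}. We may thus regard $\cR\cup\cT$ as a
subarrangement of $\A$.

\subsection{Pencils}\label{subsec:pencils}
Let $f:Y\to\PP^1$ be a surjective morphism with connected fibers.
Choose a finite set $\Theta\subset\PP^1$ outside of which $f|_V$ is a
fiber bundle with connected fiber, and let
$V^\circ=V\setminus f^{-1}(\Theta)$. For $z\in\Theta$, let $e_z$ be the
greatest common divisor of the multiplicities of those components of
$f^*(z)$ which meet $V$. Set $e_z=0$ if there are none. The orbifold
group of $f$ is
\[
\Gamma_f=\Bigl\langle\gamma_z\ (z\in\Theta)\ \Big|\
\prod\gamma_z=1,\ \gamma_z^{e_z}=1\Bigr\rangle .
\]
The kernel of $\pi_1(V^\circ)\to\pi_1(V)$ is normally generated by the
meridians of these components. The meridian of a component of
multiplicity $e$ over $z$ maps to a conjugate of $\gamma_z^e$.
Hence $\Gamma_f$ is the quotient of $\pi_1(V)$ by the image of the group
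of a generic fiber, and this image is a normal subgroup.

\begin{lem}\label{lem:pencil}
If some fiber of $f$ is supported in $D$, then $\phi$ factors through
$\Gamma_f$.
\end{lem}

\begin{proof}
A nearby generic fiber $F$ lies in $W$. By Lemma~\ref{lem:section}, the
image of $\pi_1(F\cap V)$ in $\Aff(\kk)$ has a fixed point. This image is
normal in the transitive group $\phi(G)$, so it fixes every point.
\end{proof}

\subsection{Dense Subarrangements}
For a central arrangement $\cS$, define
\[
\delta(\cS)=\sum_X m_X^2-|\cS|^2,
\]
where the sum is over the multiple flats of $\cS$, with multiplicities
computed in $\cS$. Call $\cS$ {\em dense} if it has rank at least three
and $\delta(\cS)\ge0$.

\begin{prop}\label{prop:dense}
Suppose $K_\m\ne0$, and write $a=|\cR|$ and $b=|\cT|$.
\begin{enumerate}
\item If $b\le a$, then $\cR\cup\cT$ is dense. If moreover
$\delta(\cR\cup\cT)=0$, then $D^2=0$, and $\Sigma$ is the set of all
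multiple points of $\cR\cup\cT$.
\item If $b>a$, then $\cR$ together with any $a$ lines of $\cT$ is dense.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:concurrent}, $\cR$ has rank at least three.

(1) All sums are over $\Sigma$. By Proposition~\ref{prop:hodge},
$\sum r_X^2=\lambda a^2$ with $\lambda\ge1$. By Lemma~\ref{lem:sigma},
$\sum r_Xs_X=ab$. The Cauchy--Schwarz inequality gives
$\sum s_X^2\ge b^2/\lambda$. Since each point of $\Sigma$ is a multiple
point of $\cR\cup\cT$,
\[
\delta(\cR\cup\cT)\ \ge\ \sum(r_X+s_X)^2-(a+b)^2\ \ge\
(\lambda-1)\Bigl(a^2-\frac{b^2}\lambda\Bigr)\ \ge\ 0 .
\]
The first inequality is strict if there is a multiple point outside
$\Sigma$. The last is strict if $\lambda>1$, that is, if $D^2\ne0$.

(2) Let $s_X'$ be the number of chosen lines of $\cT$ through $X$.
Points of $\Sigma$ with $s_X'\ge1$ are multiple points of the chosen
subarrangement, since $r_X\ge2$. Summing over them, we find
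$\sum(r_X+s_X')^2\ge4\sum r_Xs_X'=(2a)^2$.
\end{proof}

So far, decomposability has played no role.

\begin{thm}\label{thm:sparse}
If a central arrangement has no dense subarrangement, then $K$ is
annihilated by a power of $I$, and $B$ is separated.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dense}, every maximal ideal in $\supp K$ contains
$I$. As $\L$ is Jacobson, $I^jK=0$ for some $j$. By the Artin--Rees lemma,
$K\cap I^kB=0$ for large $k$. Since $\locB$ is separated, so is $B$.
\end{proof}

\section{Combinatorics of Dense Arrangements}\label{sec:comb}

Density forces many multiple points, while decomposability limits their
number. Here we compare the two conditions.

\begin{lem}\label{lem:falk}
A decomposable arrangement of $s$ hyperplanes and rank three satisfies
\begin{equation}\label{eq:falk}
\sum_X(m_X-1)(m_X-2)(3s-2m_X-3)\ \le\ (s-1)(s-2)(s-3).
\end{equation}
\end{lem}

\begin{proof}
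Write the rational Orlik--Solomon algebra as $E/J$, with $E$ an exterior
algebra on $s$ generators. By Falk \cite{Fa}, the rank $\theta_3$ of the
third lower central series quotient is the nullity of the multiplication
map $E^1\otimes J^2\to J^3$. Put $g=\dim J^2=\sum\binom{m_X-1}2$.
In rank three, $b_3=b_2-s+1=\binom{s-1}2-g$. Hence
$\dim J^3=\binom s3-b_3=\binom{s-1}3+g$, and so
\[
2\sum_X\binom{m_X}3=\theta_3\ \ge\ (s-1)g-\binom{s-1}3 .
\]
Multiplying by $6$ gives \eqref{eq:falk}.
\end{proof}

\begin{prop}\label{prop:comb}
Let $\cS$ be a dense, decomposable arrangement of $s$ hyperplanes and
rank three.
\begin{enumerate}
\item We have $s\ge9$, and $m_X<s/2$ for every multiple point $X$.
\item If $s=9$, the multiple points are nine triple points, and
$\delta(\cS)=0$.
\item If $s\ge10$, then $\cS$ has a dense subarrangement of at least ten
lines, each containing at least three multiple points of that
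subarrangement.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\cS$ has rank three and has a multiple point, $s\ge4$ and
$m_X\le s-1$. Set
\begin{align*}
h(m)&=(m-1)(m-2)(3s-2m-3)-\tfrac23(s-3)m^2,\\
c&=\tfrac13(s-3)(s^2-9s+6).
\end{align*}
Density and \eqref{eq:falk} give $\sum h(m_X)\le c$, the sum being over
the multiple points. For fixed $m\ge3$, the quantity $h(m)$ is a
non-decreasing function of $s$, equal to $m(m-2)(m-3)/3$ at $s=m+1$.
Thus
\[
0\le h(m_X)\le c\quad\text{for every multiple point $X$.}
\]

(1) From $c\ge0$ we get $s\ge9$. Then $h''(m)=-12m+\frac{14}3s+10$ is
negative for $m\ge s/2$, so $h$ is concave on $[s/2,s-1]$.
At the endpoints,
\[
h(s/2)-c=\tfrac14s(3s-10)>0,\qquad
h(s-1)-c=\tfrac23(s-3)(2s-1)>0 .
\]
So no $m_X$ lies in this interval.

(2) Here $h(4)=32>12=c$, so all multiple points are triple. There are at
most nine by \eqref{eq:falk}, and at least nine by density.

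(3) Suppose a line contains at most two multiple points, and delete it.
By (1), the rank remains three. The contribution of a point on this line
to $\sum m_X^2$ drops by $9$ if $m_X=3$, and by $2m_X-1$ otherwise.
In both cases the drop is at most $s-1$. Meanwhile, $s^2$ drops by $2s-1$.
So the new arrangement has $\delta>0$. It is decomposable, and by (1) and
(2) it still has at least ten lines. Now repeat as long as possible.
\end{proof}

\section{Decomposition of the Alexander Invariant}\label{sec:decomp}

We can now pass from $\hB$ to $B$. The first step is to rule out certain
pencils.

\begin{lem}\label{lem:nopencil}
Let $\A$ be decomposable, and let $\m$ be a maximal ideal with
$K_\m\ne0$. Then $\m\not\supset I$. In the notation of
\ref{subsec:cover}, there are no disjoint, non-zero, linearly equivalent
effective divisors $D_0$ and $D_1$ on $Y$, with $D_0$ supported in $D$
and $D_1$ supported in $D\cup D'$.
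\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:KIK}. Such divisors would
define a morphism $Y\to\PP^1$. Since $Y$ is rational, Stein factorization
yields a morphism $f:Y\to\PP^1$ with connected fibers. We may assume that
the fiber over $0$ is supported in $D$, and the fiber over $\infty$ in
$D\cup D'$. By Lemma~\ref{lem:pencil}, $\phi$ factors through $\Gamma_f$.
So $\Gamma_f$ is not abelian.

Eliminating $\gamma_\infty$, we see that $\Gamma_f$ is the free product
of $\langle\gamma_0\rangle\cong\Z$ and further cyclic groups. One of
these, say $\langle\gamma_1\rangle$, is non-trivial, and so maps onto
$\Z/p$ for some prime $p$. Let $\zeta$ be a primitive $p$-th root of
unity. Let $\Gamma_f$ act on the domain $\Z[\zeta][t^{\pm1}]$ by
\[
\gamma_0(z)=tz,\qquad\gamma_1(z)=\zeta z+1,
\]
with the other free factors acting trivially. The linear part of this
action gives a ring map $\L\to\Z[\zeta][t^{\pm1}]$, whose kernel is a
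prime ideal $\fp$. The action is not abelian, so its restriction to $G'$
is a non-zero $\L$-linear map $B\to\Z[\zeta][t^{\pm1}]$.
Thus $\fp\in\supp B$.

Setting $t=\zeta=1$ modulo $p$ shows that $\fp\subset(p,I)$.
So $\fp\notin\supp K$, by \eqref{eq:KIK}. Hence $\fp\in\supp B_X$ for
some multiple point $X$, and $t_H-1\in\fp$ for every line $H\in\cL$
missing $X$. But the exponent of $t$ in the image of $t_H$ is the order
of $f$ along $H$. Therefore the zeros and poles of $f$ in $\PP^2$ are
lines through $X$, and the generic fiber of $f$ is a line through $X$.
This fiber carries a meridian of every line missing $X$, so $\phi$ kills
these meridians. Thus the lines of $\cR$ are concurrent, contrary to
Lemma~\ref{lem:concurrent}.
\end{proof}

Call an arrangement {\em exceptional} if it is dense of rank three, has
at least ten hyperplanes, and each of its hyperplanes contains at least
three of its multiple flats.

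\begin{thm}\label{thm:main}
Let $\A$ be a decomposable arrangement.
\begin{enumerate}
\item There is an isomorphism of $\L$-modules $B\cong\locB\oplus K$, and
$K=\bigcap_kI^kB$.
\item For some $N\ge1$, each $t_H^N-1$ acts nilpotently on $K$.
In particular, $K$ is a finitely generated abelian group.
\item If $\A$ has no exceptional subarrangement, then $K=0$. That is, $B$
is separated, and $\Pi:B\to\bigoplus_XB_X$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\m$ be a maximal ideal in $\supp B_X$. If $\m\supset I$, then
$K_\m=0$ by \eqref{eq:KIK}. Otherwise, all lines of $\cR$ pass through
$X$, and $K_\m=0$ by Lemma~\ref{lem:concurrent}. So the annihilators of
$K$ and $\locB$ are comaximal, and the sequence \eqref{eq:K} splits.
Since $K=IK$ and $\locB$ is separated, $K=\bigcap_kI^kB$.

(2) Let $\m$ be a maximal ideal in $\supp K$, with associated sets $\cR$
and $\Sigma$. Consider the abelian group $Q$ with generators $u_H$, for
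$H\in\cR$, and relations
\[
\sum_{H\in\cR}u_H=0,\qquad\sum_{H\in\cR,\ X\in H}u_H=0\quad(X\in\Sigma).
\]
By Lemma~\ref{lem:sigma}, the assignment $u_H\mapsto\rho(x_H)$ is a
character of $Q$.

Suppose $Q$ is infinite. Then the relations have a non-zero solution
$(w_H)$ in integers. If $\ell_H$ is a linear form defining $H$, then
$\prod\ell_H^{w_H}$ is a rational function, with divisor
$\sum w_H\widetilde H$ on $Y$. Write this divisor as $D_0-D_1$, where
$D_0$ and $D_1$ are effective and have no common component. They are
non-zero and linearly equivalent. By Proposition~\ref{prop:hodge},
$D_0\cdot D_1=D_0^2\le0$, so they are disjoint. This contradicts
Lemma~\ref{lem:nopencil}.

Thus $Q$ is finite. There are only finitely many pairs $(\cR,\Sigma)$.
Let $N$ be a common multiple of the orders of the groups $Q$ which occur.
Then $t_H^N-1$ lies in every maximal ideal of $\supp K$, and so acts
nilpotently on $K$. The quotient of $\L$ by powers of these elements is a
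finitely generated abelian group, and hence so is $K$.

(3) Suppose $K\ne0$. By Proposition~\ref{prop:rank3}, we may replace $\A$
by one of its localizations, and assume that it has rank three. Choose a
maximal ideal $\m\in\supp K$. Proposition~\ref{prop:dense} provides a
dense subarrangement $\cS$, which is decomposable. If $|\cS|\ge10$, then
Proposition~\ref{prop:comb} yields an exceptional subarrangement, as
required. By the same proposition, it remains to exclude the case where
$\cS$ consists of nine lines with nine triple points.

In that case $|\cS|$ is odd, so $\cS=\cR\cup\cT$ arises from
Proposition~\ref{prop:dense}(1). Since $\delta(\cS)=0$, the set $\Sigma$
consists of the nine triple points, and $D^2=(D+D')^2=0$. The
intersection form is semidefinite on the span of the components of $D$.
It follows that $D\cdot\widetilde H=0$ for all $H\in\cR$.

Suppose first that $D+D'$ is disconnected. Let $D_0$ be a connected
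component of $D$, and let $D_1=D+D'-D_0$. These divisors are disjoint and
non-zero, and $D_0^2=D_1^2=0$. By the Hodge index theorem, their classes
are proportional. Numerical and linear equivalence agree on $Y$, so
suitable positive multiples of $D_0$ and $D_1$ contradict
Lemma~\ref{lem:nopencil}.

Suppose now that $D+D'$ is connected, so that $D'=0$. A plane cubic
through the nine points gives an effective divisor $C$ on $Y$ with
$3C\sim D$. Then $C\cdot\widetilde H=0$ for all $H\in\cR$. So a component
of $D$ which meets $C$ is contained in $C$. As $D$ is connected and a
cubic cannot contain nine lines, $C$ is disjoint from $D$. Thus $3C$ and
$D$ are fibers of a morphism $f:Y\to\PP^1$. The fibers of $f$ are
connected, because $D$ is reduced and connected.

Every fiber other than $D$ lies in $V$, and its multiplicity $e_z$ divides
$D\cdot E_X=3$. Suppose there were two fibers $3C_1$ and $3C_2$.
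Then $C_1\sim C_2$, so $f$ would be the cube of a rational function after
a change of coordinate on $\PP^1$. This is impossible, since its fibers
are connected. Therefore $\Gamma_f$ is cyclic. By Lemma~\ref{lem:pencil},
the image of $\phi$ is abelian, a contradiction.
\end{proof}

If $\Pi$ is an isomorphism, then $\A$ is decomposable
\cite[Theorem 1.2]{Su}. So, in the absence of exceptional subarrangements,
the criterion of \cite{CS} is both necessary and sufficient for the
decomposition of $B$ itself.

\subsection{Characteristic Varieties}
Call a character of $G$ {\em local} if there is a multiple point $X$ such
that it is trivial on the meridians of all lines of $\cL$ missing $X$.
Combining \eqref{eq:H1} with Theorems~\ref{thm:sparse} and~\ref{thm:main},
we obtain the following.

\begin{cor}\label{cor:char}
Let $\A$ be central. Let $\rho$ be a non-trivial character of $G$ over
any field $\kk$, with $H^1(G;\kk_\rho)\ne0$.
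\begin{enumerate}
\item If $\A$ is decomposable, then $\rho$ is local or $\rho^N=1$, where
$N$ depends only on $\A$.
\item If $\A$ has no dense subarrangement, or is decomposable and has no
exceptional subarrangement, then $\rho$ is local.
\end{enumerate}
\end{cor}

In particular, all positive-dimensional components of the first
characteristic variety of a decomposable arrangement are local, in every
characteristic. Theorem~\ref{thm:main}(3) also supplies the separation
hypothesis of \cite[Theorem 1.4]{Su}. Thus, if $\A$ is decomposable of
rank at least three and has no exceptional subarrangement, the monodromy
acts trivially on the first rational homology of the Milnor fiber, for
any choice of multiplicities.

\section{Examples}\label{sec:examples}

We close with three families covered by Theorem~\ref{thm:main}(3), and
with the limits of the method.

\begin{exm}[Weyl Arrangements]
If every rank three flat of $\A$ lies on at most nine hyperplanes, there
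is no exceptional subarrangement. A crystallographic root system of rank
three has at most nine positive roots. Hence $B\cong\locB$ for every
decomposable subarrangement of a Weyl arrangement, of any rank.
This includes all decomposable signed-graphic arrangements. For graphic
arrangements, compare~\cite{CF}.
\end{exm}

\begin{exm}[Inductively Connected Arrangements]
Suppose the lines of a projective arrangement can be ordered so that each
passes through at most two intersection points of its predecessors;
see~\cite{NY}. The last line of any subarrangement then contains at most
two of its multiple points. So the associated central arrangement has no
exceptional subarrangement. Its Alexander invariant decomposes whenever
the arrangement is decomposable.
\end{exm}

\begin{exm}[$n_3$ Configurations]
Suppose all multiple flats of $\A$ are triple, and each hyperplane
contains at most three of them. A subarrangement of $s$ hyperplanes has
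$\delta\le9s-s^2$, which is negative for $s\ge10$. Again there is no
exceptional subarrangement.

For instance, the realization $\mathcal P_2$ of the configuration
$(9_3)_2$ is shown to be decomposable in \cite[Example 8.7]{CS}.
Although $\mathcal P_2$ is dense, we conclude that
\[
B(\mathcal P_2)\cong\bigoplus_{\{i,j,k\}}
\L\big/\bigl(t_it_jt_k-1,\ t_l-1\mid l\ne i,j,k\bigr),
\]
where the sum is over the nine triple points.
\end{exm}

\begin{exm}[Braid Arrangement]
The braid arrangement of rank three has six lines and four triple points,
so $\delta=0$. Its proper subarrangements of rank three have $\delta<0$.
For $k\ge3$, its Chen ranks are $5(k-1)$, whereas $\locB$ accounts for
only $4(k-1)$; see \cite[Section 8]{CS}. So no power of $I$ annihilates
$K$. Thus Theorem~\ref{thm:sparse} would be false if density were defined
by $\delta>0$.
\end{exm}

\begin{rem}
We do not know whether $K=0$ for every decomposable arrangement.
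The count in section~\ref{sec:comb} cannot decide this. Indeed, the lines
dual to a subgroup of prime order $p\ge11$ of a smooth cubic have
$(p-1)(p-2)/6$ triple points. They form an exceptional arrangement which
satisfies \eqref{eq:falk} with equality.
\end{rem}

\begin{thebibliography}{AFRS}

\bibitem[AFRS]{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu,
{\em Suciu's conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem[Ara]{Ara} D.~Arapura, {\em Geometry of cohomology support loci
for local systems.~I}, J. Algebraic Geom. {\bf 6} (1997), 563--597.

\bibitem[Art]{Art} E.~Artal Bartolo, {\em Topology of arrangements and
position of singularities}, Ann. Fac. Sci. Toulouse Math. {\bf 23}
(2014), 223--265.

\bibitem[ACM]{ACM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'\i n,
D.~Matei, {\em Characteristic varieties of quasi-projective manifolds and
orbifolds}, Geom. Topol. {\bf 17} (2013), 273--309.

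\bibitem[CF]{CF} D.~Cohen, M.~Falk, {\em On graphic arrangement groups},
preprint, 2019.

\bibitem[CS]{CS} D.~Cohen, A.~Suciu, {\em Alexander invariants of complex
hyperplane arrangements}, Trans. Amer. Math. Soc. {\bf 351} (1999),
4043--4067.

\bibitem[Fa]{Fa} M.~Falk, {\em The minimal model of the complement of an
arrangement of hyperplanes}, Trans. Amer. Math. Soc. {\bf 309} (1988),
543--556.

\bibitem[Fan]{Fan} K.-M.~Fan, {\em Direct product of free groups as the
fundamental group of the complement of a union of lines}, Michigan Math.
J. {\bf 44} (1997), 283--291.

\bibitem[Ha]{Ha} A.~Hattori, {\em Topology of $\C^n$ minus a finite number
of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. {\bf 22} (1975), 205--219.

\bibitem[LY]{LY} A.~Libgober, S.~Yuzvinsky, {\em Cohomology of the
Orlik--Solomon algebras and local systems}, Compositio Math. {\bf 121}
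(2000), 337--361.

\bibitem[NY]{NY} S.~Nazir, M.~Yoshinaga, {\em On the connectivity of the
realization spaces of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. {\bf 11} (2012), 921--937.

\bibitem[No]{No} M.~Nori, {\em Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

\bibitem[PS]{PS} S.~Papadima, A.~Suciu, {\em When does the associated
graded Lie algebra of an arrangement group decompose?}, Comment. Math.
Helv. {\bf 81} (2006), 859--875.

\bibitem[PoS]{PoS} R.~Porter, A.~Suciu, {\em Homology, lower central
series, and hyperplane arrangements}, Eur. J. Math. {\bf 6} (2020),
1039--1072.

\bibitem[Su]{Su} A.~Suciu, {\em On the topology and combinatorics of
decomposable arrangements}, arXiv:2404.04784.

\bibitem[Sw]{Sw} R.~Swan, {\em Projective modules over Laurent polynomial
rings}, Trans. Amer. Math. Soc. {\bf 237} (1978), 111--120.

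\bibitem[XYZ]{XYZ} B.~Xie, C.~Yu, Z.~Zheng, {\em Monodromy eigenvalues of
Milnor fibers for line arrangements}, arXiv:2609.06416.

\end{thebibliography}

\end{document}
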